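# Upper bounds on the new physics effects in charmless $B\to PP$ decays in the minimal supergravity model

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive analytic bounds on the supersymmetric (SUSY) contributions to charmless $B\to PP$ branching ratios in the minimal supergravity (mSUGRA) model, using QCD factorization. The bounds hold on an unbounded parameter region that includes light stops and light higgsinos, and they allow for cancellations among the loops. We find that (a) under a mild positivity condition, the parameter $\zeta$ that measures the radiatively induced squark mixing obeys $|\zeta|+|1-\zeta|\le\cosh\chi$ for every $\tan\beta$, where $e^\chi$ is the running factor of $V_{cb}$; (b) for a gluino above 2.2 TeV, first-generation squarks above 2.4 TeV and the further conditions given in the text, the one-loop chromomagnetic coefficient obeys $-0.135\le\Delta C_8\le0.103$; (c) the $B\to K\pi$ and $B\to K\eta'$ rates are then enhanced by at most 9%, compared with the 30–50% found earlier at a benchmark point; (d) the leading higher-order $\tan\beta$ correction can be bounded by the same method.

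## I. Introduction

Penguin-dominated $B$ decays are sensitive to heavy particles through loops. Xiao and Zou [1] studied the $B\to PP$ modes, with $P$ a light pseudoscalar meson, at two points of the mSUGRA model. At one of them the chargino loop reversed the signs of both dipole coefficients and raised the penguin-dominated rates by 30–50%. The situation has since changed in three ways:

- The reversed sign of the photon dipole is disfavored by $B\to X_s\ell^+\ell^-$ [2], and the $B\to X_s\gamma$ rate agrees with a standard model (SM) prediction accurate to 4% [3].
- The LHC has pushed the gluino above about 2 TeV [4], although light stops survive in global fits [5].
- Recent analyses disagree on whether the $B\to PP$ data are consistent with the SM [6,7].

These facts rule out the benchmark point, but they do not tell us how large the effect can be. The $B\to X_s\gamma$ rate constrains only one combination of the two dipole coefficients. Several loops can cancel in that combination, and the parameter space is not compact.

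Parts of the problem have been studied. Beneke, Li and Vernazza [8] showed that leptonic decays make the Higgs-induced scalar operators negligible in charmless decays. The gluino loops, which vanish for the squark mixing matrices used in Ref. [1], were calculated in Refs. [9–12]. Hofer, Nierste and Scherer [11] found that they can compete with the chargino loop in the gluon dipole. Kagan and Neubert [13] tabulated the ratio of the two dipole coefficients for single loops. The running of the flavor-violating soft terms was studied numerically and semi-analytically in Ref. [14]. Altmannshofer, Carena, Shah and Yu [12] described it by an alignment parameter $\zeta$ and stated the expectation $0<\zeta<1$. We know of no proof of this range, and of no bound on the sum of the loops that holds throughout a region of mSUGRA.

In this paper we prove an inequality for $\zeta$ and use it to bound the sum of the charged Higgs, chargino, gluino and neutralino loops. No scan is involved, and every number follows from the closed expressions below.

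Section II treats the spectrum and the squark mixing. Section III bounds the Wilson coefficients and relates them to the decay rates. Section IV gives the numerical values and their limitations, and Section V is a summary. The loop integrals are estimated in the Appendix.

## II. Outline of the mSUGRA model

The parameters are $m_0$, $m_{1/2}$, $A_0$, $\tan\beta$ and ${\rm sign}(\mu)$. We take them real, with gaugino masses $M_i>0$ and stop mixing $m_t(A_t-\mu\cot\beta)$. We use the one-loop renormalization group (RG) equations [15], with third-generation Yukawa couplings only and to first order in the quark mixing. A prime denotes the derivative with respect to
$$\tau=\frac{1}{8\pi^2}\ln\frac{M_{\rm GUT}}{Q}.$$

### A. Mass sum rules

Let $\tilde m$ be the soft mass of the left-handed squarks of the first two generations. Let $m_Q,m_U,m_D,m_E$ be the third-generation soft masses. The RG equations give
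$$
\begin{aligned}
\tilde m^2&=m_0^2+k_3+k_2+\tfrac1{36}k_1, & m_Q^2&=\tilde m^2-I_t-I_b,\\
m_U^2&=m_0^2+k_3+\tfrac49k_1-2I_t, & m_{H_u}^2&=m_0^2+k_2+\tfrac14k_1-3I_t,\\
m_D^2&=m_0^2+k_3+\tfrac19k_1-2I_b, & m_{H_d}^2&=m_0^2+k_2+\tfrac14k_1-3I_b-I_\tau,\\
m_E^2&=m_0^2+k_1-2I_\tau .
\end{aligned}\tag{1}
$$
Here $I_{t,b,\tau}$ are the integrated Yukawa terms, and
$$k_3=\tfrac89(M_3^2-m_{1/2}^2),\qquad k_2=\tfrac32(m_{1/2}^2-M_2^2),\qquad k_1=\tfrac2{11}(m_{1/2}^2-M_1^2).$$

At leading order in $1/\tan\beta$ and in the electroweak scale, symmetry breaking requires $\mu^2=-m_{H_u}^2$. Eliminating $I_t$ gives a sum rule of a familiar type [16]:
$$
2\mu^2+3m_U^2=\tilde m^2+cM_3^2,\qquad cM_3^2=2k_3-3k_2+\tfrac{29}{36}k_1. \tag{2}
$$
For $Q$ between one and a few TeV, we take $M_3/m_{1/2}\in[2.0,2.3]$, $M_2/m_{1/2}\in[0.83,0.86]$ and $M_1/m_{1/2}\in[0.4,0.5]$. Then $1<c<5/4$ and $\tilde m^2>\frac34M_3^2$. For $m_U^2\ge0$ it follows that
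$$
2\mu^2+3m_U^2\ge\tilde m^2+M_3^2,\qquad
\mu^2\le\tfrac12\tilde m^2+\tfrac58M_3^2\le\tfrac43\tilde m^2,\qquad
0.36M_3\le M_2\le\tfrac12\tilde m. \tag{3}
$$
Thus the stop or the higgsino can be light, but not both.

We assume that, between $Q$ and $M_{\rm GUT}$,
$$
\Sigma_t\equiv\tilde m^2+m_U^2+m_{H_u}^2\ge0,\qquad
\Sigma_b\equiv\tilde m^2+m_D^2+m_{H_d}^2\ge0. \tag{4}
$$
This condition is mild. Equation (1) gives
$$2\Sigma_t=m_0^2+5m_U^2-k,\qquad 2\Sigma_b=m_E^2+5m_D^2-k,$$
where $k=k_3-4k_2+\frac79k_1\le k_3$. It therefore suffices that $m_E^2\ge0$ and $m_U^2,m_D^2\ge k_3/5$. If $m_0^2\ge k$, even a massless right-handed stop is allowed.

### B. Squark mixing induced by the running

This subsection applies to any flavor-blind boundary condition, and we allow the $A$ terms to be complex.

The top and bottom Yukawa couplings define unit vectors $\mathbf u$ and $\mathbf d$ in the flavor space of the quark doublets. Write $\mathbf u=\mathbf d+\theta\mathbf e$, with $\mathbf e$ a unit vector orthogonal to $\mathbf d$ and $\theta\simeq|V_{cb}|$. The trilinear couplings are vectors $y_t\mathbf a_u$ and $y_b\mathbf a_d$, and $\mathbf m^2$ is the doublet mass matrix. The equations of Ref. [15] become
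$$
\begin{aligned}
\mathbf d'&=-\tfrac12y_t^2\theta\,\mathbf e,\qquad \mathbf e'=\tfrac12y_t^2\theta\,\mathbf d,\qquad \theta'=\tfrac12(y_t^2+y_b^2)\theta,\\
\mathbf a_d'&=\tfrac12(y_t^2-y_b^2)\mathbf a_d-\tfrac12y_t^2(\mathbf u\cdot\mathbf a_d)\mathbf u-y_t^2\mathbf a_u+(\dots)\mathbf d,\\
(\mathbf m^2)'&=-\tfrac12\{y_t^2\mathbf{uu}^T+y_b^2\mathbf{dd}^T,\mathbf m^2\}
-y_t^2\big[(m_U^2+m_{H_u}^2)\mathbf{uu}^T+\mathbf a_u\mathbf a_u^\dagger\big]\\
&\quad-y_b^2\big[(m_D^2+m_{H_d}^2)\mathbf{dd}^T+\mathbf a_d\mathbf a_d^\dagger\big]+(\dots)\mathbf 1 .
\end{aligned}\tag{5}
$$
The equation for $\mathbf a_u$ follows by exchanging up and down. The terms $(\dots)$ drop out of the projections below.

Define
$$
\mathbf a_u=A_t\mathbf u+F_b(\mathbf u-\mathbf d),\qquad
\mathbf a_d=A_b\mathbf d+F_t(\mathbf d-\mathbf u),\qquad
\mathbf e^T\mathbf m^2\mathbf d=-\theta\Delta_t .
$$
Also put $\Delta=\tilde m^2-m_Q^2$ and $\Delta_b=\Delta-\Delta_t$. The alignment parameter of Ref. [12] is $\zeta=\Delta_t/\Delta$. Projecting Eq. (5) on $\mathbf e$ gives
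$$
\begin{aligned}
F_t'&=-y_b^2F_t+y_t^2(A_t+F_b),\\
\Delta_t'&=-(y_t^2+y_b^2)\Delta_t+y_t^2\big[\Sigma_t+(A_t+F_b)A_t^*\big]-y_b^2F_tA_b^* .
\end{aligned}\tag{6}
$$
The same equations hold with $t\leftrightarrow b$, and all four quantities vanish at $\tau=0$.

We integrate them with factors suggested by the spurion method [17]:
$$
W=e^{2\chi}=\exp\int_0^\tau(y_t^2+y_b^2),\qquad w_f=\int_0^\tau y_f^2W,\qquad W=1+w_t+w_b .
$$
Note that $e^\chi=\theta(Q)/\theta(M_{\rm GUT})$. The sum $F=F_t+F_b$ obeys $F'=y_t^2A_t+y_b^2A_b$. With this relation, Eq. (6) takes the form
$$
(WF_t)'=w_t'(A_t+F),\qquad
\big[W(\Delta_t+F_tF^*)\big]'=w_t'\big(\Sigma_t+|A_t+F|^2\big). \tag{7}
$$

The first equation and the Cauchy–Schwarz inequality give
$$\int w_t'|A_t+F|^2\ge W^2|F_t|^2/w_t.$$
Inserting this and Eq. (4) into the second equation, we obtain
$$
\Delta_t=\sigma_t+\frac{1+w_b}{w_t}|F_t|^2-F_tF_b^*,\qquad\sigma_t\ge0,
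$$
and likewise for $\Delta_b$. Now put
$$
X=\sqrt{\frac{1+w_b}{w_t}}\,F_t,\qquad Y=\sqrt{\frac{1+w_t}{w_b}}\,F_b,\qquad
\varrho^2=\frac{w_tw_b}{(1+w_t)(1+w_b)}<1 .
$$
Then
$$\Delta_t=\sigma_t+X(X-\varrho Y)^*,\qquad \Delta_b=\sigma_b+Y(Y-\varrho X)^*.$$
The quantity $\Delta_0=\Delta-\sigma_t-\sigma_b$ can be written as a sum of squares in two ways:
$$
\Delta_0=(1-\varrho^2)|X|^2+|Y-\varrho X|^2=|X-\varrho Y|^2+(1-\varrho^2)|Y|^2 .
$$
A second use of Cauchy–Schwarz gives
$$\sqrt{1-\varrho^2}\,\big(|X||X-\varrho Y|+|Y||Y-\varrho X|\big)\le\Delta_0.$$
Finally,
$$
\frac1{1-\varrho^2}=1+\frac{w_tw_b}{W}\le1+\frac{(W-1)^2}{4W}=\cosh^2\chi .
$$
Hence $\Delta\ge0$ and $|\Delta_t|+|\Delta_b|\le\Delta\cosh\chi$, that is,
$$
\boxed{\,|\zeta|+|1-\zeta|\le\cosh\chi\,}. \tag{8}
$$

We note the following:

- The parameter $\zeta$ lies in an ellipse with foci 0 and 1. This establishes the range expected in Ref. [12] up to terms of order $\chi^2$.
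- The coefficient of $\chi^2$ is optimal for general flavor-blind boundary conditions. Take a short evolution with $y_t=y_b$, $A_b=iA_t$ and $\Sigma_{t,b}=O(\tau)$. Equation (6) gives $\zeta=\frac12\pm\frac i2\chi$, with errors $O(\chi)$ in the real part and $O(\chi^2)$ in the imaginary part. The left side of Eq. (8) is then $1+\chi^2/2+O(\chi^3)$.
- For $y_t,y_b\le1$, $Q\ge1$ TeV and $M_{\rm GUT}=2\times10^{16}$ GeV, we have $\chi<0.39$. In mSUGRA, where $\zeta$ is real,

$$
-0.04\le\zeta\le1.04 . \tag{9}
$$

## III. The basic theoretical framework for $B\to PP$

### A. Effective Hamiltonian and the $B\to X_s\gamma$ constraint

We use the operator basis of Ref. [1]. The dipole terms are $-\frac{G_F}{\sqrt2}\lambda_t(C_7O_{7\gamma}+C_8O_{8g})$, with $\lambda_t=V_{tb}V_{tq}^*$. Let $\Delta C_{7,8}$ be the new physics parts at $Q_0=160$ GeV. Near the SM solution [3],
$$
10^4\,{\rm Br}(B\to X_s\gamma)=(3.54\pm0.14)-8.51\,C_\gamma,\qquad C_\gamma\equiv\Delta C_7+0.254\,\Delta C_8 .
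$$
The measured value $3.49\pm0.19$ gives $-0.050<C_\gamma<0.062$ at two standard deviations. We use $|C_\gamma|\le0.065$, which leaves room for the neglected quadratic term.

For any contribution to the dipoles, define
$$E=C_8-1.1\,C_7.$$
This combination will turn out to have a definite sign for the largest loops. The total new physics parts satisfy
$$
\Delta C_8=\frac{1.1\,C_\gamma+\Delta E}{1.2794}. \tag{10}
$$
Leading-order running from $Q$ to $Q_0$, with $r=\alpha_s(Q)/\alpha_s(Q_0)\le0.82$, gives
$$
C_8\to r^{14/21}C_8,\qquad E\to r^{16/21}E-\tfrac{29}{15}\big(r^{14/21}-r^{16/21}\big)C_8 . \tag{11}
$$

### B. Wilson coefficients in the mSUGRA model

We keep the charged Higgs loop and all superpartner loops enhanced by $\tan\beta$. The latter are taken at leading order in $v=174$ GeV over the SUSY masses. They share the factor
$$
N=\tfrac12v^2T,\qquad T=\frac{y_bv\sin\beta}{m_b}=\frac{\tan\beta}{1+\epsilon_b\tan\beta},
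$$
which resums the threshold correction to $m_b$ [18].

Let $\bar x=1-x$ and $D(M,m)=xM^2+\bar xm^2$. The chirality-flipping loop functions of Refs. [1,19] are
$$
\frac{f_3(M^2/m^2)}{m^2}=\int_0^1\frac{x^2\,dx}{D(M,m)},\qquad
\frac{f_4(M^2/m^2)}{m^2}=\int_0^1\frac{x\bar x\,dx}{D(M,m)} .
$$
A mixing term between two states replaces $1/D$ by its divided difference. This is $-\bar x/(D_1D_2)$ for two scalars and $-x/(D_1D_2)$ for two fermions. Applying this rule to the general one-loop formulas of Refs. [1,19] gives Table I. Loops of this form also appear in Ref. [12].

**Table I.** Kernels $K$ and weights $\omega$. The argument $m$ is the mass of the left-handed squark, and $\omega_E=\omega_8-1.1\,\omega_7$. The wino entry includes the charged and neutral states.

| Loop | $K$ | $\omega_8$ | $\omega_7$ | $\omega_E$ |
|---|---|---|---|---|
| $\tilde H$ | $-\dfrac{y_t^2\mu A_t\,\bar x}{D(\mu,m_Q)D(\mu,m_U)}$ | $x\bar x$ | $x^2+\frac23x\bar x$ | $\frac1{30}x(8-41x)$ |
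| $\tilde W$ | $\dfrac{g^2\mu M_2\,x}{D(\mu,m)D(M_2,m)}$ | $\frac32x\bar x$ | $x^2+\frac12x\bar x$ | $\frac1{20}x(19-41x)$ |
| $\tilde g$ | $\dfrac{g_s^2\mu M_3\,\bar x}{D(M_3,m)D(M_3,m_D)}$ | $3x^2+\frac13x\bar x$ | $\frac89x\bar x$ | $3x^2-\frac{29}{45}x\bar x$ |
| $\tilde B$ | $\dfrac{g'^2\mu M_1}{D(M_1,m)}\Big[\dfrac{x}{6D(\mu,m)}+\dfrac{\bar x}{9D(M_1,m_D)}\Big]$ | $x\bar x$ | $-\frac13x\bar x$ | $\frac{41}{30}x\bar x$ |

In the higgsino loop the factor $\lambda_t$ comes from the top Yukawa vertex, so squark flavor mixing does not enter at first order. The gaugino loops contain $\mathbf s^\dagger K(\mathbf m)\mathbf d$, where $\mathbf s$ is the flavor vector of the final quark. It obeys $\mathbf s^\dagger\mathbf d=0$ and $\mathbf s^\dagger\mathbf u=\lambda_t$. To first order,
$$\mathbf m^2=\tilde m^2-\Delta\,\mathbf{nn}^T,\qquad \mathbf n=\zeta\mathbf u+(1-\zeta)\mathbf d.$$
The superpartner contribution is therefore
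$$
C_i^{\rm sp}(Q)=N\int_0^1\!dx\,\omega_iK_{\tilde H}
+\zeta\sum_{\tilde W,\tilde g,\tilde B}c_i,\qquad
c_i=N\int_0^1\!dx\,\omega_i\big[K(m_Q)-K(\tilde m)\big]. \tag{12}
$$
The charged Higgs contribution at $Q_0$, with $h=m_t^2/m_{H^\pm}^2$, is
$$
C_7^H=-\tfrac h2\big[\tfrac23f_3(h)+f_4(h)\big],\qquad C_8^H=-\tfrac h2f_3(h). \tag{13}
$$

### C. Bounds on the chromomagnetic coefficient

Besides Eq. (4), $m_U^2\ge0$ and $y_{t,b}\le1$, we assume
$$
m_Q^2,\ m_D^2\ge\xi\tilde m^2\quad\text{with}\quad\xi\ge\tfrac14,\qquad m_{H^\pm}\ge4m_t . \tag{14}
$$
When $y_b$ is negligible, Eq. (1) and $m_U^2\ge0$ give $\xi=1/2$ automatically. We impose no lower limit on $m_U$ or $|\mu|$, and no upper limit on any mass.

Equations (3) and (14) imply $\mu^2\le6m_Q^2$ and $M_2\le m_Q$. From these, the Appendix proves three sign statements:
$$
E^{\tilde H}\le0\ \ \text{if }\mu A_t\le0,\qquad c_E^{\tilde W}\le0\ \ \text{if }\mu>0,\qquad E^H\le0 . \tag{15}
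$$
It also proves $|C_8^{\tilde H}|\le H$ and, for $\mu>0$,
$$
\begin{aligned}
&0\le c_8^{\tilde g}\le G+G',&&-1.94\,G'\le c_E^{\tilde g}\le G,\\
&0\le c_8^{\tilde W}\le V,&&|c_E^{\tilde W}|\le V',\\
&0\le c_8^{\tilde B}\le U,&&0\le c_E^{\tilde B}\le1.37\,U .
\end{aligned}\tag{16}
$$
All the $c_i$ are odd in $\mu$. The constants are
$$
\begin{aligned}
G&=\frac{g_s^2N|\mu|\Delta}{10M_3^2\,m_Qm_D\tilde m},&
G'&=\frac{g_s^2N|\mu|\Delta}{60M_3\,(m_Qm_D\tilde m)^{4/3}},\\
V&=\frac{3g^2N}{16m_Q^2},&
V'&=\frac{0.363\,g^2N}{M_2m_Q},\\
U&=g'^2N\Big[\frac1{48m_Q^2}+\frac{\pi|\mu|}{144\,m_Qm_D^2}\Big],&
H&=\frac{3\pi\,y_t^2N}{8(\tilde m^2+M_3^2)}\frac{|A_t|}{m_Q}.
\end{aligned}\tag{17}
$$
We abbreviate
$$\mathcal G=G+G'+V+U,\qquad \mathcal E_+=G+1.37\,U,\qquad \mathcal E_-=V'+1.94\,G'.$$

**Case I: $\mu>0$, $A_t\le0$.** This is the sign pattern of the large-effect point of Ref. [1]. If $C_8^{\rm sp}(Q)<0$, then $\Delta C_8<0$. Otherwise Eq. (11) gives $E^{\rm sp}(Q_0)\le r^{16/21}E^{\rm sp}(Q)$.

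By Eq. (15), the higgsino and charged Higgs loops can only lower $\Delta E$. By Eqs. (9), (15) and (16), the gaugino loops add at most $1.04\,\mathcal E_+$ to $E^{\rm sp}(Q)$ if $\zeta\ge0$, and at most $0.04\,\mathcal E_-$ if $\zeta<0$. Equation (10) then yields
$$
\boxed{\,\Delta C_8\le0.86\max(C_\gamma,0)+0.68\max\big(1.04\,\mathcal E_+,\ 0.04\,\mathcal E_-\big)\,}. \tag{18}
$$
This bound needs no limit on $|A_t|$. The chargino and charged Higgs loops may be large and may cancel in $B\to X_s\gamma$, but such a cancellation cannot raise $\Delta C_8$.

**Case II: $\mu A_t\ge0$.** Both $C_8^{\tilde H}$ and $C_8^H$ are non-positive. Since $r^{14/21}<0.88$,
$$
\Delta C_8\le0.88\times1.04\,\mathcal G . \tag{19}
$$

**Case III: $\mu<0$, $A_t\ge0$.** The gaugino loops have $C_8>0$ only if $\zeta<0$, so
$$
\Delta C_8\le0.88\,(H+0.04\,\mathcal G). \tag{20}
$$
The argument of Case I also applies here. It gives Eq. (18) with $\mathcal E_+$ and $\mathcal E_-$ interchanged, again for any $A_t$.

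Lower bounds follow by reversing the sign of $\mu$, which reverses Eq. (12) and leaves Eq. (17) unchanged. The charged Higgs loop is not reversed, but it obeys $E^H\ge C_8^H$. Hence $-\Delta C_8$ satisfies the same bounds, with $\mu\to-\mu$, $C_\gamma\to-C_\gamma$ and $|C_8^H|$ added on the right.

In all three cases we also have
$$|C_8^{\rm sp}(Q_0)|\le0.88\,(H+1.04\,\mathcal G).$$
At fixed $|A_t|/m_Q$ this falls as $T/M_3^2$, even if the stop or the higgsino stays light.

### D. $B\to PP$ decays in QCD factorization

At next-to-leading order [20], the gluon dipole shifts the penguin amplitude $\alpha_4=a_4+r_\chi a_6$ by
$$
\delta\alpha_4=-\frac{2\alpha_s(m_b)}{9\pi}\,\Lambda_P\Big[\frac{\alpha_s(Q_0)}{\alpha_s(m_b)}\Big]^{14/23}\Delta C_8,\qquad
\Lambda_P=3(1+\alpha_1^P+\alpha_2^P)+r_\chi^P . \tag{21}
$$
Here $\alpha_n^P$ are the Gegenbauer moments of the emitted meson, and $r_\chi^P$ is its chiral factor. This shift alone would produce the branching ratio
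$$
{\rm Br}_{\rm NP}=\frac{\tau_BG_F^2m_B^3}{32\pi}\,|\lambda_t|^2X_f^2\,|\delta\alpha_4|^2,
$$
where $X_f$ is given in Table III.

The square root of a CP-averaged rate is a norm on the pair of CP-conjugate amplitudes. The triangle inequality therefore gives
$$
\frac1{(1+z)^2}\le\frac{\rm Br}{{\rm Br}_{\rm SM}}\le\frac1{(1-z)^2},\qquad
z=\sqrt{\frac{{\rm Br}_{\rm NP}}{\rm Br}}\equiv k_f|\Delta C_8|<1 . \tag{22}
$$
We identify ${\rm Br}$ with the measured rate. Equation (22) then needs neither the SM annihilation amplitudes nor the strong phases, which are the least certain parts of the SM prediction.

## IV. Numerical calculations

### A. Input parameters

- **Masses.** We take $M_3\ge2.2$ TeV and $\tilde m\ge2.4$ TeV. These are reference values motivated by Ref. [4], not a recast of that search. For the lower bound on $\Delta C_8$ we also take $m_{H^\pm}\ge1$ TeV and $m_t=164$ GeV, so that $|C_8^H|\le0.032$.
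- **Couplings at $Q$.** We take $T\le50$, $g_s^2\le1.12$, $g^2\le0.41$, $g'^2\le0.14$ and $y_t\le0.9$.
- **Hadronic quantities.** We use $\alpha_s(m_b)=0.225$, $\alpha_s(Q_0)=0.109$, $\Lambda_P\le5$, $F^{B\pi}=0.26$, $F^{BK}=0.34$, $f_\pi=131$ MeV and $f_K=156$ MeV. For $\eta$–$\eta'$ mixing, $f_q=1.07f_\pi$, $f_s=1.34f_\pi$ and $\phi=39.3^\circ$ [21].
- **Other inputs.** We use $|\lambda_t|=0.041$ for $b\to s$ and $0.0086$ for $b\to d$. The lifetimes are 1.638 ps for $B^-$ and 1.517 ps for $\bar B^0$. Branching ratios are rounded world averages [22].

### B. Wilson coefficients

Each constant in Eq. (17) is largest at $m_Q^2=m_D^2=\xi\tilde m^2$. Equation (3) gives
$$
\nu\equiv\frac{|\mu|}{\tilde mM_3}\le\Big(\frac1{2M_3^2}+\frac5{8\tilde m^2}\Big)^{1/2}\le0.461\ {\rm TeV}^{-1}.
$$
At fixed $\xi$ we have $G\propto\nu/M_3$ and $G'\propto\nu/\tilde m$. In $U$ we use $\mu^2\le\frac43\tilde m^2$, and in $V'$ we use $M_2\ge0.36M_3$. All the resulting bounds decrease with $M_3$ and $\tilde m$, so it is enough to evaluate them at the reference masses. This gives $H\le0.0682\,|A_t|/m_Q$ and Table II.

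**Table II.** Upper limits on the constants in Eq. (17) and on $\Delta C_8$. Apart from the term $0.86\times0.065=0.056$ in Eq. (18), all entries scale as $T/50$.

| | $\xi=1/2$ | $\xi=1/3$ | $\xi=1/4$ |
|---|---|---|---|
| $G$ | 0.0178 | 0.0356 | 0.0533 |
| $G'$ | 0.0035 | 0.0079 | 0.0130 |
| $V$ | 0.0203 | 0.0304 | 0.0405 |
| $V'$ | 0.0839 | 0.1027 | 0.1186 |
| $U$ | 0.0021 | 0.0036 | 0.0053 |
| $\Delta C_8$, Case I | 0.071 | 0.085 | 0.099 |
| $\Delta C_8$, Case II | 0.040 | 0.071 | 0.103 |
| $\Delta C_8$, Case III, $A_t\le1.5\,m_Q$ | 0.092 | 0.093 | 0.094 |
| $\Delta C_8$, Case III, any $A_t$ | 0.121 | 0.140 | 0.158 |

For either sign of $\mu$ and every $A_t\le1.5\,m_Q$, however negative, we conclude that
$$
\boxed{\,-0.135\le\Delta C_8\le0.103\,}. \tag{23}
$$
At the scale $m_b$ the upper limit is 0.067. The large-effect point of Ref. [1] had 0.245.

### C. Branching ratios

In QCD factorization the real part of the SM penguin amplitude is negative. By Eq. (21), a positive $\Delta C_8$ then interferes constructively in the penguin-dominated modes. Table III gives the largest enhancement both with and without this information on the sign.

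**Table III.** Largest enhancement allowed by Eqs. (22) and (23). Column (i) takes $0\le\Delta C_8\le0.103$. Column (ii) takes $|\Delta C_8|\le0.135$ and holds for any strong phase. For $K\eta'$, $X_{\eta'}=F^{BK}f_s\cos\phi+F^{B\pi}f_K(f_q/f_\pi)\sin\phi/\sqrt2$.

| Mode | $X_f$ | $10^6\,{\rm Br}$ | $k_f$ | (i) | (ii) |
|---|---|---|---|---|---|
| $\pi^-\bar K^0$ | $F^{B\pi}f_K$ | 24 | 0.39 | 8.5% | 11.4% |
| $\pi^0K^-$ | $F^{B\pi}f_K/\sqrt2$ | 13 | 0.38 | 8.3% | 11.1% |
| $\pi^+K^-$ | $F^{B\pi}f_K$ | 20 | 0.41 | 9.0% | 12.1% |
| $\pi^0\bar K^0$ | $F^{B\pi}f_K/\sqrt2$ | 10 | 0.41 | 9.0% | 12.1% |
| $K^-\eta'$, $\bar K^0\eta'$ | $X_{\eta'}$ | 70, 66 | 0.37 | 8.1% | 10.8% |
| $K^-K^0$, $\bar K^0K^0$ | $F^{BK}f_K$ | 1.3, 1.2 | 0.46 | 10.2% | 13.7% |
| $\pi^+\pi^-$ | $F^{B\pi}f_\pi$ | 5.4 | 0.14 | 2.9% | 3.9% |
| $\pi^0\pi^0$ | $F^{B\pi}f_\pi/\sqrt2$ | 1.6 | 0.18 | 3.8% | 5.0% |

These results have several consequences:

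- The $K\pi$ and $K\eta'$ rates rise by at most 9%. Dropping the condition $A_t\le1.5\,m_Q$ raises this limit to 15%.
- In Case I, Eq. (18) relates two observables. To first order, the relative enhancement of $B\to K\pi$ is at most 0.3 times the relative deficit in $B\to X_s\gamma$, plus $3.5\%\times(T/50)$.
- Every rate is a convex quadratic function of $\Delta C_8$. With the hadronic inputs of Ref. [1], the gluon dipole can therefore supply at most $0.067/0.245<28\%$ of the enhancement found there, in each of the twenty-one modes, for $\Delta C_8\ge0$.

### D. Higher orders in $\tan\beta$

Loop corrections to the quark mass matrix rotate the physical bottom quark toward the direction $(1+\epsilon_0\tan\beta)\mathbf d+\epsilon_{\rm FC}\tan\beta\,\mathbf u$ [10–12]. As a result,
$$
\mathbf s^\dagger\mathbf d=-\kappa\lambda_t,\qquad\kappa=\frac{\epsilon_{\rm FC}\tan\beta}{1+\epsilon_0\tan\beta}.
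$$
Each gaugino kernel in Eq. (12) then acquires the extra term
$$
-\kappa\big[(1-\zeta)K(m_Q)+\zeta K(\tilde m)\big]. \tag{24}
$$
This is the effect emphasized in Ref. [11]. By Eq. (8), its modulus is at most $1.08\,|\kappa K(m_Q)|$. One further bino kernel, $g'^2\mu M_1x/[3D(\mu,m_D)D(M_1,m_D)]$, also enters with the factor $-\kappa$.

At $\xi=1/4$, Eq. (A3) bounds the two parts of the gluino loop with kernel $K(m_Q)$ by
$$
\frac{g_s^2N|\mu|}{4M_3^{7/5}(m_Qm_D)^{4/5}}\le0.128,\qquad
\frac{g_s^2N|\mu|}{36M_3^{3/5}(m_Qm_D)^{6/5}}\le0.027 .
$$
The wino bounds $V$ and $V'$ are unchanged. The bino loops total at most $U+g'^2N/(24m_D^2)\le0.009$. The extra terms thus contribute at most $0.222|\kappa|$ to $|C_8|$ and $0.281|\kappa|$ to $|E|$. Multiplying by 0.88 and 0.68 respectively, we see that every limit on $\Delta C_8$ in Table II rises by less than $0.2|\kappa|$.

In Case I the higgsino part of $\epsilon_{\rm FC}$ is negative. If $-1\le\kappa\le0$, the bound is stronger. The full gaugino kernel is
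$$a\,[K(m_Q)-K(\tilde m)]+|\kappa|K(\tilde m),\qquad a=1-(1-\zeta)(1+\kappa),$$
and $a$ still satisfies Eq. (9). In the last term the wino has $E\le0$, and the gluino bound 0.128 becomes 0.074. The limit then rises by less than $0.06|\kappa|$.

For example, $|\kappa|=0.4$ changes the limit on the $K\pi$ enhancement to 17% in general, and to 11% in Case I with $\kappa<0$.

The remaining large-$\tan\beta$ corrections to Eq. (13) multiply both coefficients by a common factor [23]. They leave the upper bounds intact as long as this factor is non-negative.

### E. Uncertainties of the theoretical predictions

Equation (8) is exact for one-loop running at first order in the quark mixing. Equations (18)–(20) are exact inequalities for the amplitudes (12) and (13). We have not shown that they are saturated, and they probably are not, since each loop was maximized separately. Points that violate Eq. (4) or Eq. (14) are not covered.

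We have omitted superpartner loops without $\tan\beta$ enhancement, including those of the four-quark operators. They are of order $m_W^2/M_{\rm SUSY}^2$ relative to the SM loops. We have also omitted two-loop running, QCD logarithms between superpartner masses, and the scalar operators treated in Ref. [8].

The photon dipole enters Eq. (21) with relative weight at most $\alpha_{\rm em}/2\alpha_s<0.02$ and was neglected. The coefficients $k_f$ are proportional to the form factors and to the dipole matrix element. Higher-order or power corrections to that matrix element rescale $z$ accordingly. As in Ref. [1], flavor-singlet contributions to $K\eta'$ [24] are not included.

## V. Summary

We have bounded the SUSY effects in charmless $B\to PP$ decays throughout the mSUGRA region defined by Eqs. (4) and (14). The main conclusions are the following.

1. For flavor-blind boundary conditions satisfying Eq. (4), the induced squark mixing obeys $|\zeta|+|1-\zeta|\le\cosh\chi$ at every $\tan\beta$.
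2. For $\mu>0$ and $A_t\le0$, cancellations between the chargino and charged Higgs loops cannot hide a positive $\Delta C_8$ from $B\to X_s\gamma$. What escapes this constraint is bounded in closed form and decouples with the gluino mass.
3. With the inputs of Sec. IV A and $A_t\le1.5\,m_Q$, the one-loop coefficient obeys $-0.135\le\Delta C_8\le0.103$.
4. The $B\to K\pi$ and $B\to K\eta'$ rates are then enhanced by at most 9%, or about 12% if nothing is assumed about the strong phases. The leading higher-order $\tan\beta$ term adds less than $0.2|\kappa|$ to the limit on $\Delta C_8$.

## Appendix: Inequalities for the one-loop functions

All integrals run over $0\le x\le1$.

**Signs.** Suppose that $f$ changes sign once, from positive to negative, at $x_0$. If $\psi\ge0$ is nondecreasing, then $\int f\psi\le\psi(x_0)\int f$. We apply this three times. The function $x/D(M,m)$ is always nondecreasing. So is $(1+5x)/D(M,m)$ if $M^2\le6m^2$, and so is $1/D(M,m)$ if $M\le m$.

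For the higgsino with $\mu A_t<0$, the integrand $\omega_EK$ is a positive constant times $f\psi$, where
$$
f=\frac{\bar x(8-41x)}{1+5x},\qquad
\psi=\frac{x}{D(\mu,m_U)}\,\frac{1+5x}{D(\mu,m_Q)},\qquad
\int f=\frac{972\ln6-1835}{250}<0 . \tag{A1}
$$

For the wino with $\mu>0$, write $K(m_Q)-K(\tilde m)$, or $K(\tilde m)$ itself, as an integral of $-\partial K/\partial m^2$ over values $m\ge m_Q$. This derivative is a positive constant times $x\bar x\,(D_\mu^{-2}D_2^{-1}+D_\mu^{-1}D_2^{-2})$, where $D_\mu=D(\mu,m)$ and $D_2=D(M_2,m)$. The last factor becomes nondecreasing when multiplied by $(1+5x)^2$. It therefore suffices that
$$
\int\frac{x^2\bar x(19-41x)}{(1+5x)^2}=\frac{2\,(5405-3021\ln6)}{9375}<0, \tag{A2}
$$
which holds because $3021\ln6>5412$.

For the charged Higgs boson,
$$E^H=\frac h{60}\int\frac{x(33-41x)}{hx+\bar x}.$$
At $h=1/16$ the integral equals $33f_4-8f_3=13.01-13.55<0$. For smaller $h$, take $\psi=(x/16+\bar x)/(hx+\bar x)$. This completes the proof of Eq. (15).

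**Gluino.** The Feynman identity reads $\int x^{p-1}\bar x^{q-1}D(M,m)^{-p-q}=B(p,q)\,M^{-2p}m^{-2q}$. Together with Hölder's inequality it gives, for $n\le p+q$,
$$
\int\frac{x^{p-1}\bar x^{q-1}}{\prod_{i=1}^nD(M,m_i)}\le B(p,q)\prod_{i=1}^n\big(M^{2p}m_i^{2q}\big)^{-1/(p+q)} . \tag{A3}
$$
Inequalities of this kind are due to Carlson [25]. The gluino kernel satisfies
$$
K(m_Q)-K(\tilde m)=\frac{g_s^2\mu M_3\,\Delta\,\bar x^2}{D(M_3,m_Q)D(M_3,\tilde m)D(M_3,m_D)} .
$$
The weight $3x^2$ corresponds to $(p,q)=(3,3)$ and gives $G$. The weight $x\bar x/3$ corresponds to $(2,4)$ and gives $G'$. Since $\omega_E=3x^2-\frac{29}{15}\cdot\frac13x\bar x$, the first line of Eq. (16) follows. Section IV D uses $(p,q)=(3,2)$ and $(2,3)$ with $n=2$.

**Wino and bino.** For $\mu>0$, the inequality $\Delta\ge0$ gives $0\le K(m_Q)-K(\tilde m)\le K(m_Q)$. We use
$$
D(M,m)\ge2|M|m\sqrt{x\bar x}. \tag{A4}
$$
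For the wino this gives $K(m_Q)\le g^2/(4\bar xm_Q^2)$, and hence $V$. The first term of $U$ follows in the same way. For the second term, apply Eq. (A4) to $D(M_1,m_Q)$, and use $D(M_1,m_D)\ge\bar xm_D^2$ and $\int\sqrt{x\bar x}=\pi/8$.

For $V'$, use $D(M_2,m_Q)\ge M_2^2$ and $\int D(\mu,m_Q)^{-2}=(\mu m_Q)^{-2}$. Cauchy–Schwarz then gives
$$
|c_E^{\tilde W}|\le\frac{g^2N}{M_2m_Q}\Big[\int\frac{x^4(19-41x)^2}{400}\Big]^{1/2}<\frac{0.363\,g^2N}{M_2m_Q}.
$$

**Higgsino.** Applying Eq. (A4) to $D(\mu,m_Q)$ gives
$$
|C_8^{\tilde H}|\le\frac{y_t^2N|A_t|}{2m_Q}\int\frac{x^{1/2}\bar x^{3/2}}{D(\mu,m_U)} .
$$
The integral is convex along the segment $2\mu^2+3m_U^2=S$ in the $(\mu^2,m_U^2)$ plane. It is therefore largest at an endpoint. Its values are $3\pi/(4S)$ at $m_U=0$ and $3\pi/(8S)$ at $\mu=0$. Since $S\ge\tilde m^2+M_3^2$ by Eq. (3), we obtain $|C_8^{\tilde H}|\le H$.
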